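# The Exact Error Probability of the Wideband Gaussian Channel with Feedback under a Peak Energy Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers sending one of $M$ messages over the additive white Gaussian noise (AWGN) channel with noiseless feedback. The bandwidth is unlimited, but the transmitted energy may never exceed $E$. The minimum error probability has been known since 1969 for $M=2$, whereas for $M\ge3$ it has been known only to exponential order. We prove that it equals $\Phi(\Phi^{-1}(1-1/M)-\sqrt E)$ for every $M$ and $E$. An explicit continuous-time code attains this value. With $n$ discrete channel uses it is approached to within $O(n^{-1}\log^2n)$, and a gap of order $1/n$ is unavoidable when $M\ge 3$. As auxiliary contributions, we obtain the exact limits of unequal error protection, list decoding and lossy transmission over this channel, and a polynomial-time version of the Gaussian isoperimetric inequality with the sharp profile.

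**Index Terms:** AWGN channel, Feedback, Peak energy constraint, Non-asymptotic limits, Gaussian isoperimetry

## I. Introduction

The AWGN channel maps its $k$th input $X_k$ to $Y_k=X_k+Z_k$, where the $Z_k$ are independent standard Gaussian random variables. Suppose that a message $W$, uniform on $\{1,\ldots,M\}$, is to be sent. The number $n$ of channel uses is free, but the inputs must always satisfy
$$\sum_{k=1}^nX_k^2\le E.\tag{1}$$
This is the *wideband* channel under a *peak energy constraint*, with energy measured in units of $N_0/2$. Without feedback, the least error probability for fixed $M$ is $\exp(-\frac{M}{4(M-1)}E+o(E))$ as $E\to\infty$ [1]. Non-asymptotic bounds were given by Polyanskiy, Poor and Verdú [2].

With *feedback*, $X_k$ may be any function of $(W,Y_1,\ldots,Y_{k-1})$. Let $\varepsilon^*_{\rm fb}(M,E)$ be the least error probability in this case, and let $\Phi$ be the standard Gaussian distribution function. Shepp, Wolf, Wyner and Ziv [3] proved that feedback is useless for two messages:
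$$\varepsilon^*_{\rm fb}(2,E)=\Phi(-\sqrt E).\tag{2}$$
For more messages it helps considerably. Pinsker [4] showed that for every fixed $M$,
$$\varepsilon^*_{\rm fb}(M,E)=\exp(-E/2+o(E)).\tag{3}$$

### A. Main Contributions

These results leave open the counterpart of (2) for $M\ge3$. As far as we know, neither the optimal error probability nor an optimal code has been found for any such $M$. Our main contribution is to find both, for all $M$ and $E$:
$$\varepsilon^*_{\rm fb}(M,E)=\Phi\big(\Phi^{-1}(1-1/M)-\sqrt E\big).\tag{4}$$
Equivalently, the least peak energy that conveys $k$ bits with error probability $\varepsilon\in(0,1-2^{-k})$ is
$$\big(\Phi^{-1}(1-2^{-k})+\Phi^{-1}(1-\varepsilon)\big)^2.\tag{5}$$
The optimal decoder quantizes one linear statistic of the output. The encoder is nonlinear, and it scales its signal by the square root of the energy it has left. We also determine, up to a factor $\log^2n$, how fast the limit (4) is approached with $n$ channel uses.

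The proof rests on the following fact. For *every* set of Gaussian measure $\alpha$, a causal input of energy at most $E$ can steer the output into the set with probability $\Phi(\Phi^{-1}(\alpha)+\sqrt E)$, and no such input can do better. This fact has two further consequences. One is an exact solution for general sources and decoding requirements. The other is an efficient algorithm that realizes the Gaussian isoperimetric inequality.

### B. Related Work

Our starting point is the converse of Fong and Tan [5] for the AWGN channel with feedback. They pad every codeword to the same energy. A moment generating function then shows that the log-likelihood ratio has the same law as it has without feedback. They combine this with the hypothesis testing converse of [6] to get a third-order expansion when $E$ is proportional to $n$.

Lemmas 1 and 2 below are versions of their argument, and we claim no novelty for them. An inequality equivalent to (13) also appears in differential privacy [7]. What is new is that their identity, applied at every intermediate time, dictates an encoder that meets the converse with equality for all messages at once. The hypothesis testing converse was known to be attained by codes assisted by non-signalling correlations [8]. On the wideband channel, feedback suffices.

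Our decoder has the form used by Schalkwijk and Kailath [9], whose scheme Wyner [10] analyzed under (1). Xiang and Kim [11] and Burnashev and Yamamoto [12] studied the exponent in (3) when the feedback is noisy. Constraining only the *expected* energy gives a different problem [2]. The optimal way of steering into a set is then Föllmer's drift [13], which need not satisfy (1).

Several of our tools come from Gaussian geometry. The composition of $\Phi^{-1}$ with the heat semigroup, and its gradient bound, appear in Bakry and Ledoux [14]. Brownian martingales were used for isoperimetric problems by Barthe and Maurey [15] and Eldan [16]. A value function of the form $\Phi(\Phi^{-1}(\cdot)+r)$ occurs in Kulldorff's gambling problem [17].

Computational concentration of measure was studied by Etesami, Mahloujifar and Mahmoody [18]. Beigi, Etesami, Mahmoody and Najafi [19] showed that most Gaussian samples can be moved efficiently into a set of measure $\alpha$ within Euclidean distance $O(\sqrt{\log(1/\alpha)})$. Theorem 3 gives the exact tradeoff between distance and probability.

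### C. Paper Outline

Section II fixes notation. Section III defines the codes and states the main theorem. Section IV collects the preliminaries, and Section V proves the theorem. Section VI treats the two further consequences and describes what remains open.

## II. Notation

Logarithms are natural. We write $\mathbb E$ for expectation, $\phi=\Phi'$ for the standard Gaussian density, and $\gamma_d$ for the standard Gaussian measure on $\mathbb R^d$. The Euclidean and operator norms are $|\cdot|$ and $\|\cdot\|$. The letter $c$ denotes positive absolute constants that may change from line to line.

For $r\ge0$ and $\alpha\in[0,1]$, let
$$\Psi_r(\alpha)\triangleq\Phi(\Phi^{-1}(\alpha)+r),\tag{6}$$
with $\Psi_r(0)=0$ and $\Psi_r(1)=1$. This function is nondecreasing in both arguments and 1-Lipschitz in $r$. It is concave in $\alpha$, because its derivative $\exp(-r\Phi^{-1}(\alpha)-r^2/2)$ is nonincreasing.

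For a standard Gaussian $Z$, the covariance of $e^{rZ-r^2/2}$ and $\mathbf 1\{Z>-\Phi^{-1}(\alpha)\}$ is $\Psi_r(\alpha)-\alpha$. The Cauchy–Schwarz inequality therefore gives
$$\Psi_r(\alpha)\le\alpha+e^{r^2/2}\sqrt{\alpha(1-\alpha)}.\tag{7}$$

## III. Wideband Gaussian Channel with Feedback

**Definition 1.** An *$(n,M,E)$-feedback code* has two parts.

1. Measurable encoding functions $X_k=x_{w,k}(Y_1,\ldots,Y_{k-1})$, for $1\le w\le M$ and $1\le k\le n$, that satisfy (1) for every message and output sequence.
2. A measurable decoding function from $\mathbb R^n$ to $\{1,\ldots,M\}$.

An encoder that satisfies (1) only almost surely can be switched off just before it would violate (1). Requiring (1) for every output sequence thus loses nothing.

In continuous time the duration is immaterial by Brownian scaling, so we take it to be one.

**Definition 2.** An *encoder of energy $E$* is a progressively measurable functional $x(t,y)$ of $t\in[0,1]$ and $y\in C[0,1]$ such that $\int_0^1x(t,y)^2dt\le E$ for every $y$. The channel output satisfies
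$$dY(t)=x(t,Y)\,dt+dB(t),\qquad Y(0)=0,\tag{8}$$
where $B$ is a standard Brownian motion. An *$(M,E)$-feedback code* consists of $M$ such encoders and a measurable decoding function from $C[0,1]$ to $\{1,\ldots,M\}$.

Let $Q$ be the law of the output when nothing is sent. By Girsanov's theorem and Novikov's criterion [20, Sections 3.5 and 5.3], equation (8) has a weak solution that is unique in law. Its law $P$ is given by
$$\frac{dP}{dQ}=\exp\Big(\int_0^1x\,dY-\frac12\int_0^1x^2dt\Big).\tag{9}$$

Every $(n,M,E)$-feedback code yields an $(M,E)$-feedback code with the same error probabilities. To see this, choose $0=t_0<\cdots<t_n=1$, send $X_k/\sqrt{t_k-t_{k-1}}$ during $[t_{k-1},t_k)$, and set
$$Y_k=\frac{Y(t_k)-Y(t_{k-1})}{\sqrt{t_k-t_{k-1}}}.\tag{10}$$

**Definition 3.** The infima of the average error probability over the codes of Definitions 1 and 2 are denoted by $\varepsilon^*_{\rm fb}(n,M,E)$ and $\varepsilon^*_{\rm fb}(M,E)$ respectively.

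Our main result follows.

**Theorem 1.** *Let $M\ge2$ and $E>0$.*

*(i) We have $\varepsilon^*_{\rm fb}(M,E)=1-\Psi_{\sqrt E}(1/M)$, which is (4). There is a code with exactly this error probability for every message.*

*(ii) For every $n\ge2$,*
$$0\le\varepsilon^*_{\rm fb}(n,M,E)-\varepsilon^*_{\rm fb}(M,E)\le c\,\frac{(1+E)^{3/2}(E+\log n)^2}{n}.\tag{11}$$

*(iii) If $M\ge3$, there is a $K>0$, depending only on $M$ and $E$, such that for every $n\ge1$,*
$$\varepsilon^*_{\rm fb}(n,M,E)-\varepsilon^*_{\rm fb}(M,E)\ge K/n.\tag{12}$$

The bound (11) does not depend on $M$, and the proof gives it for the maximal error probability as well. A code without feedback spans at most $M$ dimensions. Hence (12) with $n=M$ shows that feedback strictly helps for every $M\ge3$ and every $E>0$.

## IV. Preliminaries for the Proof of Theorem 1

### A. The Law of the Likelihood Ratio

The next two lemmas follow the method of [5].

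**Lemma 1.** *Let $P$ be the output law of an encoder of energy $E$. For every event $D$ and every measurable $F\ge0$,*
$$P(D)\le\Psi_{\sqrt E}(Q(D)),\tag{13}$$
$$\mathbb E_P[F]\le e^{E/2}\big(\mathbb E_Q[F^2]\big)^{1/2}.\tag{14}$$

*Proof.* Extend time to $[0,2]$, and send the constant $(E-\int_0^1x^2dt)^{1/2}$ during $(1,2]$. The laws on $[0,1]$ are unchanged, and the energy is now exactly $E$.

Let $G=E^{-1/2}\int_0^2x\,dY$. The quadratic variation of this normalized integral is the constant 1. Novikov's criterion therefore gives $\mathbb E_Q[e^{\theta G-\theta^2/2}]=1$ for every real $\theta$, so $G$ is standard Gaussian under $Q$. Since $dP/dQ=e^{\sqrt EG-E/2}$, the variable $G-\sqrt E$ is standard Gaussian under $P$.

By the Neyman–Pearson lemma, $P(D)\le P\{G>-\Phi^{-1}(Q(D))\}$, which is (13). Inequality (14) follows from Cauchy–Schwarz, because $\mathbb E_Q[(dP/dQ)^2]=e^E$. ∎

**Lemma 2.** *Let $Y_1,\ldots,Y_{n+1}$ be independent standard Gaussian variables. Let $x_k$ be a function of $Y_1,\ldots,Y_{k-1}$, and suppose that $\sum_kx_k^2=E$ always. Define*
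$$G=E^{-1/2}\sum_kx_kY_k,\qquad R=\sum_kY_k^2-G^2-n.$$
*Then $G$ is standard Gaussian, $R$ is independent of $G$, $\mathbb E[R]=0$ and $\mathbb E[R^2]=2n$.*

*Proof.* Let $\theta\in\mathbb R$ and $\tau>-1/2$. Given $Y_1,\ldots,Y_{k-1}$, the variable
$$\exp\Big(\theta x_kY_k-\tau Y_k^2-\frac{\theta^2x_k^2}{2(1+2\tau)}\Big)$$
has mean $(1+2\tau)^{-1/2}$. Multiply these variables, integrate out $Y_{n+1},\ldots,Y_1$ in turn, and use $\sum_kx_k^2=E$. This gives
$$\mathbb E\Big[e^{\theta\sqrt EG-\tau\sum_kY_k^2}\Big]=(1+2\tau)^{-(n+1)/2}\,e^{\theta^2E/(2+4\tau)}.$$
The right side does not depend on the functions $x_k$. Comparing with the choice $x_1=\sqrt E$, we see that $(G,\sum_kY_k^2)$ has the law of $(Y_1,\sum_kY_k^2)$. All the claims follow. ∎

### B. The Steering Function

We work in $\mathbb R^d$ for the sake of Section VI. Theorem 1 needs only $d=1$.

Fix a Borel function $f:\mathbb R^d\to[0,1]$ with $0<\int f\,d\gamma_d<1$. For $0\le t<1$ and $Z\sim\gamma_d$, define
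$$p(t,y)\triangleq\mathbb E\big[f(y+\sqrt{1-t}\,Z)\big],\qquad u(t,y)\triangleq\Phi^{-1}(p(t,y)).\tag{15}$$
We call $u$ the *steering function* of $f$. The function $p$ is smooth, takes values in $(0,1)$, and satisfies $\partial_tp+\frac12\Delta p=0$. Substituting $p=\Phi(u)$ gives
$$\partial_tu+\tfrac12\Delta u=\tfrac12u|\nabla u|^2.\tag{16}$$

**Lemma 3.** *With $s=1-t$,*
$$|\nabla u|\le\frac1{\sqrt s},\quad\|\nabla^2u\|\le\frac{c(1+|u|)}{s},\quad|\partial_tu|\le\frac{cd(1+|u|)}s,\quad|\partial_t\nabla u|\le\frac{cd(1+|u|)^2}{s^{3/2}}.\tag{17}$$

*Proof.* The Neyman–Pearson lemma for two Gaussian laws with covariance $sI$ gives $u(t,y')\le u(t,y)+|y'-y|/\sqrt s$. This is the first bound.

Replacing $f$ by $1-f$ replaces $u$ by $-u$, so we may assume $u\le0$ at the point considered. Let $j\in\{2,3\}$, let $e_1,\ldots,e_j$ be unit vectors, and put $\zeta=\max_i|e_i\cdot Z|$. Then
$$\begin{aligned}
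s^{j/2}|\partial_{e_1}\cdots\partial_{e_j}p|
&\overset{(a)}\le c\,\mathbb E\big[f(y+\sqrt sZ)(1+\zeta^j)\big]\\
&\overset{(b)}\le c\Big(\Phi(u)(1+|u|^j)+6\int_{|u|}^\infty z^j\phi(z)\,dz\Big)\\
&\overset{(c)}\le c(1+|u|)^{j-1}\phi(u),
\end{aligned}\tag{18}$$
where

- (a) comes from differentiating the Gaussian kernel;
- (b) comes from splitting according to whether $\zeta\le|u|$;
- (c) uses $\int_a^\infty z^i\phi(z)\,dz\le c(1+a)^{i-1}\phi(a)$ for $a\ge0$ and $0\le i\le3$.

The other three bounds now follow from (18), the first bound, and the identities
$$\nabla^2u=\frac{\nabla^2p}{\phi(u)}+u\,\nabla u\nabla u^{\mathsf T},\qquad\partial_tu=-\frac{\Delta p}{2\phi(u)},\qquad\partial_t\nabla u=-\frac{\nabla\Delta p}{2\phi(u)}+u\,\partial_tu\,\nabla u.\qquad∎$$

### C. An Identity for the Loss of an Encoder

Fix $T<1$, and let $B$ be a $d$-dimensional Brownian motion with respect to some filtration. Let $X$ be a bounded progressively measurable input on $[0,T]$ with $\int_0^T|X|^2dt<E$. Define
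$$Y(t)=\int_0^tX\,dt'+B(t),\qquad\rho(t)=\Big(E-\int_0^t|X|^2dt'\Big)^{1/2},\qquad v(t)=u(t,Y(t))+\rho(t).$$
Thus $\rho(t)^2$ is the energy left at time $t$.

**Lemma 4.** *With $\nabla u$ evaluated at $(t,Y(t))$,*
$$\mathbb E[\Phi(v(T))]=\Psi_{\sqrt E}\Big(\int f\,d\gamma_d\Big)-\frac12\,\mathbb E\int_0^T\rho\,\phi(v)\,\Big|\frac X\rho-\nabla u\Big|^2dt.\tag{19}$$

*Proof.* By Itô's formula and (16),
$$dv=\nabla u\cdot dB+\Big(\frac u2|\nabla u|^2+X\cdot\nabla u-\frac{|X|^2}{2\rho}\Big)dt.$$
Since $\Phi''(v)=-(u+\rho)\phi(v)$, a second application gives
$$d\Phi(v)=\phi(v)\nabla u\cdot dB+\phi(v)\Big(X\cdot\nabla u-\frac{|X|^2}{2\rho}-\frac\rho2|\nabla u|^2\Big)dt.$$
The last bracket equals $-\frac\rho2|X/\rho-\nabla u|^2$. The stochastic integral has a bounded integrand by (17), so its mean is zero. Finally, $\Phi(v(0))=\Psi_{\sqrt E}(\int f\,d\gamma_d)$. ∎

The next lemma bounds the loss of a piecewise constant input. It allows errors in the gradient, which Section VI will need.

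**Lemma 5.** *Let $\kappa=1+\sqrt E$ and $0<\eta\le1/(2d\kappa^2)$. Put $s_k=(1-\eta)^k$ and $t_k=1-s_k$. For $0\le k<m$, let $X(t)=\rho(t_k)a_k$ on $[t_k,t_{k+1})$, where $a_k$ is measurable at time $t_k$ and satisfies*
$$|a_k|\le s_k^{-1/2},\qquad s_k\,\mathbb E|a_k-\nabla u(t_k,Y(t_k))|^2\le\theta.$$
*Then $\int_0^{t_m}|X|^2dt<E$ always, and*
$$\mathbb E[\Phi(v(t_m))]\ge\Psi_{\sqrt E}\Big(\int f\,d\gamma_d\Big)-c\,\kappa\,m\eta\,(\theta+d\kappa^2\eta).\tag{20}$$

*Proof.* Fix $t\in[t_k,t_{k+1}]$. This interval has length $\eta s_k$, so $\rho(t)^2\ge(1-\eta)\rho(t_k)^2$. This proves the energy claim. Because $\eta\le1/2$, it also gives
$$\sqrt{s_k}\,\big|\rho(t_k)a_k/\rho(t)-a_k\big|\le(1-\eta)^{-1/2}-1\le\eta.\tag{21}$$

Put $\omega=1+|u(t,Y(t))|$ and $\xi=|Y(t)-Y(t_k)|/\sqrt{s_k}$. We compare the gradients at $(t,Y(t))$ and $(t_k,Y(t_k))$ in two moves.

First move in time from $(t,Y(t))$ to $(t_k,Y(t))$. Along this segment $s\ge s_k/2$. The third bound in (17) and Grönwall's inequality give $1+|u|\le e^{cd\eta}\omega\le c\omega$ there. By the fourth bound, $\sqrt{s_k}\,\nabla u$ changes by at most $cd\eta\omega^2$.

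Next move in space to $(t_k,Y(t_k))$. The first bound in (17) gives $1+|u|\le c\omega+\xi$ along this segment. By the second bound, $\sqrt{s_k}\,\nabla u$ changes by at most $c\xi(\omega+\xi)$. Hence
$$\sqrt{s_k}\,\big|\nabla u(t,Y(t))-\nabla u(t_k,Y(t_k))\big|\le c(d\eta\omega^2+\xi\omega+\xi^2).\tag{22}$$

We have $\xi\le|B(t)-B(t_k)|/\sqrt{s_k}+\eta\sqrt E$ and $\eta E\le1$. Therefore $\mathbb E[\xi^2]\le cd\eta$ and $\mathbb E[\xi^4]\le cd^2\eta^2$. Also $\omega\le\kappa+|v(t)|$, so $\phi(v(t))\,\omega^j\le c\kappa^j$ always, for $0\le j\le4$. Combining these facts with (21), (22) and $d\kappa^2\eta\le1$ gives
$$s_k\,\mathbb E\Big[\phi(v)\Big|\frac X\rho-\nabla u\Big|^2\Big]\le c\big(\theta+d^2\eta^2\kappa^4+d\eta\kappa^2\big)\le c(\theta+d\kappa^2\eta).$$
Since $\rho\le\kappa$, each of the $m$ intervals contributes at most $c\kappa\eta(\theta+d\kappa^2\eta)$ to the integral in (19). ∎

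## V. Proof of Theorem 1

### A. Bounding the Error Probability from Below

Take any $(M,E)$-feedback code, with output laws $P_w$ and decoding regions $D_w$. Then
$$\frac1M\sum_wP_w(D_w)\overset{(a)}\le\frac1M\sum_w\Psi_{\sqrt E}(Q(D_w))\overset{(b)}\le\Psi_{\sqrt E}(1/M),\tag{23}$$
where (a) is Lemma 1, and (b) uses concavity and $\sum_wQ(D_w)=1$.

### B. Steering the Output into a Prescribed Set

We first explain where the encoder comes from; this paragraph is not used in the proof. Equality in (13) requires the event $\{Y(1)\in A\}$ to coincide with a threshold event $\{\int x\,dY>\ell\}$. Suppose that all the energy is spent. The argument of Lemma 1, started at time $t$, shows that the threshold event has conditional $Q$-probability $\Phi((\int_0^tx\,dY-\ell)/\rho(t))$. Equating this with $p(t,Y(t))$ gives $\int_0^tx\,dY-\ell=\rho u$. Matching the martingale parts forces $x=\rho\,\partial_yu$.

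**Proposition 6.** *For every Borel set $A\subseteq\mathbb R$, there is an encoder of energy $E$ such that*
$$P\{Y(1)\in A\}=\Psi_{\sqrt E}(\gamma_1(A)).$$

*Proof.* If $\gamma_1(A)\in\{0,1\}$, send nothing. Otherwise let $u$ be the steering function of $\mathbf 1_A$. For $t<1$, define
$$\rho(t,y)=\sqrt E\exp\Big(-\frac12\int_0^t\big(\partial_yu(t',y(t'))\big)^2dt'\Big),\qquad x(t,y)=\rho(t,y)\,\partial_yu(t,y(t)),\tag{24}$$
and put $x(1,y)=0$. Differentiating gives $\frac d{dt}\rho^2=-x^2$. Hence $\int_0^tx^2dt'=E-\rho(t,y)^2<E$ for every path and every $t<1$, and $x$ is an encoder of energy $E$.

By (17), $x$ is bounded on $[0,T]$ for each $T<1$. Lemma 4 therefore applies, and its integrand vanishes:
$$\mathbb E_P\big[\Phi\big(u(T,Y(T))+\rho(T)\big)\big]=\Psi_{\sqrt E}(\gamma_1(A)).\tag{25}$$

Under $Q$, the variable $p(T,Y(T))$ is the conditional probability of $\{Y(1)\in A\}$ given the path up to time $T$. By martingale convergence and path continuity, it tends to $\mathbf 1_A(Y(1))$ almost surely as $T\uparrow1$. By (9), the same holds under $P$.

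Thus $u(T,Y(T))$ tends to $+\infty$ on $\{Y(1)\in A\}$ and to $-\infty$ off this event. Since $0\le\rho\le\sqrt E$, bounded convergence in (25) finishes the proof. ∎

Now let
$$A_w=\{y:(w-1)/M<\Phi(y)\le w/M\},\qquad1\le w\le M.$$
These intervals partition $\mathbb R$, and each has Gaussian measure $1/M$. Decode $w$ when $Y(1)\in A_w$, and encode $w$ by (24) with $A=A_w$. Every message is then decoded correctly with probability $\Psi_{\sqrt E}(1/M)$. Together with (23), this proves part (i).

### C. Constructing a Code with $n$ Channel Uses

The left inequality in (11) follows from (10). For the right inequality, put
$$\kappa=1+\sqrt E,\qquad\Lambda=4(E+\log n),\qquad\eta=\Lambda/(n-1).$$
It suffices to bound the gap by $c\kappa^3\Lambda^2/n$. If $\eta>1/(2\kappa^2)$, then $\kappa^3\Lambda^2/n\ge1/4$ and there is nothing to prove. So assume $\eta\le1/(2\kappa^2)$.

Let $t_k=1-(1-\eta)^k$ for $0\le k\le n-1$, and let $t_n=1$. Put $h_k=t_k-t_{k-1}$. Both terminals compute
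$$S_0=0,\qquad S_k=S_{k-1}+\sqrt{h_k}\,Y_k.$$
Let $p_w$ and $u_w$ be given by (15) with $f=\mathbf 1_{A_w}$. To convey $w$, send
$$X_k=\Big(E-\sum_{j<k}X_j^2\Big)^{1/2}\sqrt{h_k}\;\partial_yu_w(t_{k-1},S_{k-1})\quad(k<n),\qquad X_n=0.\tag{26}$$
The decoder outputs $\lceil M\Phi(S_n)\rceil$.

Under (10) we have $S_k=Y(t_k)$, and (26) is the input of Lemma 5 with $d=1$, $m=n-1$ and $\theta=0$. In particular, (1) holds.

Write $T=t_{n-1}$ and $\pi_w=p_w(T,Y(T))$. Because $X_n=0$, message $w$ is decoded correctly with probability $\mathbb E_{P_w}[\pi_w]$. We have
$$\begin{aligned}
\Psi_{\sqrt E}(1/M)-c\kappa^3\Lambda^2/n
&\overset{(a)}\le\mathbb E_{P_w}[\Psi_{\sqrt E}(\pi_w)]\\
&\overset{(b)}\le\mathbb E_{P_w}[\pi_w]+e^{E/2}\,\mathbb E_{P_w}\big[\sqrt{\pi_w(1-\pi_w)}\big]\\
&\overset{(c)}\le\mathbb E_{P_w}[\pi_w]+e^E\big(\mathbb E_Q[\pi_w(1-\pi_w)]\big)^{1/2},
\end{aligned}\tag{27}$$
where

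- (a) is (20) together with $\rho\le\sqrt E$;
- (b) is (7);
- (c) is (14).

It remains to bound the last term. Put $s=1-T\le e^{-\Lambda}$, and let $Z,Z'$ be standard Gaussian variables independent of each other and of $Y(T)$. Then $\mathbb E_Q[\pi_w(1-\pi_w)]$ is the probability that $Y(T)+\sqrt sZ\in A_w$ and $Y(T)+\sqrt sZ'\notin A_w$. On this event, one of the at most two endpoints of $A_w$ lies between the two points.

Since $T\ge1/2$, the density of $Y(T)$ under $Q$ is at most 1. Conditioning on $(Z,Z')$ bounds the probability by $2\sqrt s\,\mathbb E|Z-Z'|$. The last term of (27) is therefore at most $ce^{E-\Lambda/4}=c/n$. This proves part (ii).

### D. Showing that a Gap of Order $1/n$ Is Unavoidable

Let $M\ge3$, so that $b\triangleq\Phi^{-1}(1-1/M)>0$. Take any $(n,M,E)$-feedback code, and let $g$ be its error probability minus $\varepsilon^*_{\rm fb}(M,E)$. Append one symbol, ignored by the decoder, that makes the energy exactly $E$. Let $Q=\gamma_{n+1}$, and let $G_w,R_w$ be the variables of Lemma 2 for message $w$. Define
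$$L_w=\frac{dP_w}{dQ}=e^{\sqrt EG_w-E/2},\qquad\lambda=e^{\sqrt Eb-E/2},\qquad H_w=\{G_w>b\}.$$
Let $F_w$ be the symmetric difference of $H_w$ and the decoding region $D_w$.

We have $P_w(H_w)=\Psi_{\sqrt E}(1/M)$ and $\sum_wQ(H_w)=1=\sum_wQ(D_w)$. Consequently,
$$g=\frac1M\sum_w\mathbb E_Q\big[(L_w-\lambda)(\mathbf 1_{H_w}-\mathbf 1_{D_w})\big]=\frac1M\sum_w\mathbb E_Q\big[|L_w-\lambda|\mathbf 1_{F_w}\big].\tag{28}$$

Let $U=\sum_kY_k^2-(n+1)$. This variable does not depend on $w$, so $\sum_w\mathbb E_Q[U\mathbf 1_{D_w}]=\mathbb E_Q[U]=0$. On the other hand, $U=G_w^2-1+R_w$, so Lemma 2 gives $\mathbb E_Q[U\mathbf 1_{H_w}]=b\phi(b)$. For every $\delta>0$, these facts and (28) give
$$b\phi(b)\le\frac1M\sum_w\mathbb E_Q\big[|U|\mathbf 1_{F_w}\big]\le\frac g\delta+\max_w\mathbb E_Q\big[|U|\,\mathbf 1\{|L_w-\lambda|<\delta|U|\}\big].\tag{29}$$

Note that $|L_w-\lambda|\ge K_1\min\{|G_w-b|,1\}$, where $K_1=\lambda(1-e^{-\sqrt E})$. We split the last expectation in (29) into two parts.

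- Where $|G_w-b|>1$, the indicator is at most $\delta|U|/K_1$. This part contributes at most $2(n+1)\delta/K_1$.
- Where $|G_w-b|\le1$, we have $|U|\le\bar U\triangleq(b+1)^2+|R_w|$, and the indicator vanishes unless $|G_w-b|<\delta\bar U/K_1$. Since $G_w$ is standard Gaussian and independent of $\bar U$, this part contributes at most $\delta\,\mathbb E_Q[\bar U^2]/K_1$.

As $\mathbb E_Q[\bar U^2]\le2(b+1)^4+4n$, we obtain $b\phi(b)\le g/\delta+K_2n\delta$ for some $K_2$ depending only on $M$ and $E$. Choosing $\delta=b\phi(b)/(2K_2n)$ yields $g\ge b^2\phi(b)^2/(4K_2n)$. This proves part (iii) and completes the proof of Theorem 1. ∎

## VI. General Decoding Requirements and Computational Isoperimetry

### A. Problem Setups and Results

Let $\mathcal W$ and $\mathcal V$ be finite sets. Each message $w\in\mathcal W$ has its own energy limit $E_w>0$ and a set $\mathcal V_w\subseteq\mathcal V$ of acceptable decoder outputs. Codes are as in Definition 2, except that the decoder takes values in $\mathcal V$.

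**Theorem 2.** *There is a code that, for every message $w$, produces an output in $\mathcal V_w$ with probability at least $1-\varepsilon_w$ if and only if some distribution $q$ on $\mathcal V$ satisfies*
$$1-\varepsilon_w\le\Psi_{\sqrt{E_w}}(q(\mathcal V_w))\qquad\text{for all }w\in\mathcal W.\tag{30}$$

Three special cases follow.

- *Unequal error protection.* With $\mathcal V=\mathcal W$ and $\mathcal V_w=\{w\}$, condition (30) becomes the Kraft-type inequality $\sum_w\Phi(\Phi^{-1}(1-\varepsilon_w)-\sqrt{E_w})\le1$.
- *List decoding.* For $M$ equiprobable messages, energy $E$ and lists of size $L$, the least error probability is $1-\Psi_{\sqrt E}(L/M)$. Indeed $\sum_wq(\mathcal V_w)=L$, so the uniform $q$ is optimal by concavity.
- *Lossy transmission.* Let the source have distribution $\mu$, and let $\mathcal V_w$ be the distortion ball around $w$. With energy $E$, the least excess-distortion probability is $1-\max_q\sum_w\mu(w)\Psi_{\sqrt E}(q(\mathcal V_w))$. This is a concave maximization.

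The second consequence concerns the Gaussian isoperimetric inequality [21], [22]. That inequality says that if $\gamma_d(A)\ge\alpha$, then a Gaussian sample lies within distance $r$ of $A$ with probability at least $\Psi_r(\alpha)$. We show that a nearby point of $A$ can be *found* efficiently. Each of the following counts as one operation: an arithmetic operation on reals, an evaluation of an elementary function or of $\Phi^{-1}$, a standard Gaussian draw, and a membership query to $A$.

**Theorem 3.** *There is a randomized algorithm with the following property. It receives $\alpha\in(0,1)$, $\delta\in(0,1/2]$, $r>0$, a point $z\in\mathbb R^d$, and a membership oracle for a Borel set $A$ with $\gamma_d(A)\ge\alpha$. It uses $\mathrm{poly}(d,1/\alpha,1/\delta)$ operations and returns a point $z'$ with $|z'-z|\le r$. If $z\sim\gamma_d$, then*
$$\Pr\{z'\in A\}\ge\Psi_r(\alpha)-\delta.\tag{31}$$

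When $A$ is a half-space of measure $\alpha$, no algorithm can exceed $\Psi_r(\alpha)$, whatever its running time. Hence (31) is sharp up to $\delta$.

### B. Proof of Theorem 2

Given a code, let $q$ be the law of the decoder output under $Q$. Lemma 1 gives (30).

Conversely, given $q$, partition $\mathbb R$ into intervals indexed by $\mathcal V$ whose Gaussian measures are given by $q$. The decoder outputs the index of the interval containing $Y(1)$. For message $w$, apply Proposition 6 with energy $E_w$ to the union of the intervals indexed by $\mathcal V_w$. ∎

### C. Proof of Theorem 3

It suffices to prove (31) with $c\delta$ in place of $\delta$. If $r\le\delta$, return $z$. We may also assume
$$r\le\sqrt{2\log(1/\alpha)}+\sqrt{2\log(1/\delta)},$$
because $\Psi_r(\alpha)\ge1-\delta$ already at this value of $r$. Set
$$E=(r-\delta)^2,\qquad\kappa=1+\sqrt E,\qquad\beta=\tfrac12\delta^2e^{-r^2},\qquad\Lambda=\log\frac{8d}{\beta\delta^2},$$
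$$\theta=\frac\delta{\kappa\Lambda},\qquad\eta=\frac\theta{d\kappa^2},\qquad m=\lceil\Lambda/\eta\rceil,\qquad N=\Big\lceil\frac{16d}{\theta\beta^4}\Big\rceil.$$
Since $\beta\ge\alpha^4\delta^6/2$, both $m$ and $N$ are polynomially bounded. Let $p$ and $u$ be given by (15) with $f=\beta+(1-2\beta)\mathbf 1_A$, and let $s_k,t_k$ be as in Lemma 5.

*Generating the noise.* Sample a Brownian bridge $B$ from $B(0)=0$ to $B(1)=z$ at the times $t_1,\ldots,t_m$. When $z\sim\gamma_d$, the process $B$ is a standard Brownian motion. Run the recursion of Lemma 5 with this $B$ and with the vectors $a_k$ defined next. They depend only on the past of $B$ and on independent samples.

*Estimating the gradient.* Let $J=\phi\circ\Phi^{-1}$. At the point $(t_k,y)$ we have
$$\sqrt{s_k}\,\nabla u=\frac{\Gamma}{J(p)},\qquad\Gamma\triangleq\mathbb E\big[f(y+\sqrt{s_k}Z)Z\big].$$
By (17), $|\Gamma|\le J(p)$. Estimate $p$ and $\Gamma$ at $y=Y(t_k)$ by empirical means $\hat p$ and $\hat\Gamma$ over $N$ fresh samples. The mean squared errors are at most $1/N$ and $d/N$ respectively.

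Both $p$ and $\hat p$ lie in $[\beta,1-\beta]$. The function $J$ is concave, vanishes at 0 and 1, and has maximum $J(1/2)=1/\sqrt{2\pi}$. Hence $J\ge\beta/2$ and $|J'|\le1/\beta$ on $[\beta,1-\beta]$. It follows that
$$\Big|\frac{\hat\Gamma}{J(\hat p)}-\frac\Gamma{J(p)}\Big|\le\frac2\beta|\hat\Gamma-\Gamma|+\frac2{\beta^2}|\hat p-p|.$$
The mean square of the right side is at most $16d/(N\beta^4)\le\theta$. Let $\sqrt{s_k}\,a_k$ be the projection of $\hat\Gamma/J(\hat p)$ onto the unit ball, which does not increase the error.

Lemma 5 now applies. Write $T=t_m$. Since $m\eta\le2\Lambda$ and $\int f\,d\gamma_d\ge(1-\beta)\alpha$,
$$\mathbb E[\Phi(v(T))]\ge\Psi_{r-\delta}((1-\beta)\alpha)-c\delta\ge\Psi_r(\alpha)-c\delta.\tag{32}$$
The last step uses the concavity and Lipschitz properties of $\Psi$, and $\beta\le\delta$.

*Landing in $A$.* Draw $N$ candidates $Y(T)+\sqrt{s_m}Z_j$ with fresh $Z_j\sim\gamma_d$. Return the first candidate that lies in $A$ and is within distance $r$ of $z$. If there is none, return $z$.

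Let $\nu$ be the conditional probability, given $Y(T)$, that a candidate lies in $A$. If $\nu<\beta$, then $p(T,Y(T))<2\beta$, and (7) gives $\Phi(v(T))\le\Psi_r(2\beta)\le2\delta$. By (32),
$$\Pr\{\nu\ge\beta\}\ge\Psi_r(\alpha)-c\delta.\tag{33}$$

We have $s_m\le e^{-\Lambda}=\beta\delta^2/(8d)$. By Markov's inequality, each of $\sqrt{s_m}|Z_j|$ and $|z-B(T)|$ exceeds $\delta/2$ with probability at most $\beta/2$. Thus, when $\nu\ge\beta$, each candidate independently has probability at least $\beta/2$ of lying in $A$ with $\sqrt{s_m}|Z_j|\le\delta/2$. All $N$ candidates fail this test with probability at most $e^{-N\beta/2}\le\delta$.

Finally, Cauchy–Schwarz and the energy bound give
$$|Y(T)-B(T)|=\Big|\int_0^TX\,dt\Big|\le r-\delta.$$
If $|z-B(T)|\le\delta/2$, any candidate that passes the test is therefore within distance $r$ of $z$. So $\Pr\{z'\in A\}\ge\Pr\{\nu\ge\beta\}-\delta-\beta/2$, and (33) completes the proof. ∎

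### D. Difficulties at a Fixed Blocklength

For $M\ge3$, we have not determined $\varepsilon^*_{\rm fb}(n,M,E)$ at finite $n$. The encoder (24) changes its input continuously, and (12) shows that this cannot be avoided. The factor $\log^2n$ between (11) and (12) arises because our time grid covers $\Lambda$ scales, all at the same relative resolution. We do not know whether this factor is necessary.

The bound (11) is informative only when $n$ is large compared with $E^{7/2}$. It therefore says nothing about the regime $E=nP$ of [5], where the constant term of the expansion is not settled by our method.
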